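\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reinforced partially hinged plates]{The first frequency of reinforced partially hinged plates via the second order maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rectangular plate of variable density, hinged along two opposite edges and free along the other two. Berchio, Falocchi, Ferrero and Ganguly proved that, within a class of densities depending only on the transversal variable, the first eigenvalue is smallest when the heavier material lies along the free edges. We give a short proof of this theorem, of the positivity and monotonicity results behind it, and of the existence of an optimal density in the unrestricted class. The explicit solution formulas of the earlier proofs are replaced by one integration by parts and the maximum principle for a second order ordinary differential operator. For narrow plates the method also removes the upper bound on the density.
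\end{abstract}

\maketitle

\section{Introduction}

In the model of Ferrero and Gazzola \cite{FG}, the deck of a bridge is a plate $\Omega=(0,\pi)\times(-\ell,\ell)$ whose ends rest on the ground and whose sides are free. If the deck has density $p$ and Poisson ratio $\sigma\in(0,1/2)$, its normal modes solve
\begin{equation}\label{plate}
\begin{cases}
\Delta^2u=\lambda\,p\,u & \text{in }\Omega,\\
u=u_{xx}=0 & \text{on }\{0,\pi\}\times(-\ell,\ell),\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0 & \text{on }(0,\pi)\times\{-\ell,\ell\}.
\end{cases}
\end{equation}
Given $0<\alpha<1<\beta$, one wishes to minimize the first eigenvalue $\lambda_1(p)$ over
$$
P_{\alpha,\beta}:=\Big\{p\in L^\infty(\Omega):\ \alpha\le p\le\beta\text{ a.e.},\ \int_\Omega p\,dx\,dy=|\Omega|\Big\}.
$$
The corresponding questions for membranes and for clamped or hinged plates are treated, for instance, in \cite{CGIKO,CM} and \cite{CV}.

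Problem \eqref{plate} was studied by Berchio, Falocchi, Ferrero and Ganguly \cite{BFFG}. They showed that an optimal density exists and takes only the values $\alpha$ and $\beta$. Under an upper bound on $\beta$, they also identified the minimizer in a class of even densities $p=p(y)$: it equals $\beta$ on two strips along the free edges. The proof of this theorem has two difficult steps. The first is a positivity preserving property for the fourth order equation obtained by separating variables. It is proved by solving the equation explicitly and estimating the coefficients of the solution. The second is the monotonicity of the first eigenfunction in $y$, proved by a case analysis of the zeros of its first three derivatives. A decomposition in dual cones and the explicit eigenfunctions of the homogeneous plate are used as well.

Later, Berchio and Falocchi \cite{BF1} proved that the whole Green function of the plate is positive, and that its Fourier components are positive and decrease with the frequency. It follows that $\lambda_1(p)$ is simple, with an eigenfunction of one sign, for every $p\in P_{\alpha,\beta}$, see \cite{BF2}. These results go beyond what is needed here, but they too rest on long estimates of explicit formulas. We are not aware of an earlier proof that avoids such formulas.

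In this paper both difficult steps are reduced to the maximum principle for $-\zeta''+\gamma\zeta$, with $\gamma>0$. For the first step, we observe that the free edge conditions become a \emph{Neumann} condition for $(2-\sigma)m^2w-w''$, where $w(y)\sin(mx)$ is the deflection. One integration by parts then bounds the boundary values of $v=m^2w-w''$ from below by a fraction of an average of $v$, and this forces $v>0$. For the second step, we read the eigenvalue equation as a second order inequality for the \emph{second derivative} of the eigenfunction, which therefore turns out to be convex in $y$.

The remaining ingredients are not new. The separation of variables, the inequality just mentioned, and the passage from monotonicity to the comparison of eigenvalues come from \cite{BFFG}. Writing a fourth order problem as a second order system is standard under Navier conditions, and is also used under Steklov conditions, see \cite{GGS,GS}. Simplicity of the first eigenvalue is deduced from positivity by the classical Perron--Jentzsch argument. For the existence theorem we apply the bathtub principle \cite[Theorem 1.14]{LL} directly, as is usual in this subject (compare \cite{CM,BF3}), which makes the auxiliary minimization problem of \cite{BFFG} unnecessary. No result of \cite{BFFG,BF1,BF2,BF3} is used in our proofs.

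Section \ref{s:not} fixes the notations and Section \ref{s:main} contains the statements. The positivity preserving property is proved in Section \ref{s:ppp}, and the minimization theorem is deduced from it in Section \ref{s:min}. Section \ref{s:exist}, on existence, and Section \ref{s:narrow}, on narrow plates, are not needed for that theorem.

\section{Notations and preliminary facts}\label{s:not}

We fix $\ell>0$, $0<\sigma<1/2$ and $0<\alpha<1<\beta$, and we set $I:=(-\ell,\ell)$ and $\kappa:=1-\sigma$. Let $H^2_*(\Omega)$ be the space of those $u\in H^2(\Omega)$ which vanish for $x=0$ and $x=\pi$, with the scalar product
$$
(u,U)_*:=\int_\Omega\big[u_{xx}U_{xx}+u_{yy}U_{yy}+\sigma(u_{xx}U_{yy}+u_{yy}U_{xx})+2\kappa\,u_{xy}U_{xy}\big]\,dx\,dy .
$$
The induced norm $\|\cdot\|_*$ is equivalent to the $H^2$ norm \cite[Lemma 4.1]{FG}. The weak form of \eqref{plate} is $(u,U)_*=\lambda\int_\Omega puU$ for all $U\in H^2_*(\Omega)$, and
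\begin{equation}\label{rayleigh}
\lambda_1(p)=\min_{u\in H^2_*(\Omega)\setminus\{0\}}\frac{\|u\|_*^2}{\int_\Omega pu^2}\,,
\end{equation}
the minimizers being the first eigenfunctions. As in \cite{BFFG}, the first eigenvalue of the homogeneous plate is denoted by $\mu_{1,1}:=\lambda_1(1)$.

For an integer $m\ge1$ and $w,\phi\in H^2(I)$, put
$$
a_m(w,\phi):=\int_I\big[w''\phi''+2\kappa m^2w'\phi'-\sigma m^2(w''\phi+w\phi'')+m^4w\phi\big]\,dy .
$$
Given $u\in H^2_*(\Omega)$, let $u_m(y):=\frac2\pi\int_0^\pi u(x,y)\sin(mx)\,dx$, so that $u_m\in H^2(I)$. The $m$-th sine coefficients of $u_{xx}$ and $u_{yy}$ are $-m^2u_m$ and $u_m''$, and the $m$-th cosine coefficient of $u_{xy}$ is $mu_m'$. Hence
\begin{equation}\label{fourier}
\big(u,\phi(y)\sin(mx)\big)_*=\frac\pi2\,a_m(u_m,\phi)\qquad\forall\phi\in H^2(I).
\end{equation}
The choice $u=\phi(y)\sin(mx)$ shows that $a_m$ is an equivalent scalar product on $H^2(I)$. Thus, for each $f\in L^2(I)$, there is exactly one $w\in H^2(I)$ such that
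\begin{equation}\label{weak}
a_m(w,\phi)=\int_If\phi\,dy\qquad\forall\phi\in H^2(I).
\end{equation}
Taking first $\phi$ with compact support, and then integrating by parts for general $\phi$, we see that $w\in H^4(I)\subset C^3(\overline I)$ and
\begin{equation}\label{ode}
\begin{cases}
w''''-2m^2w''+m^4w=f & \text{a.e. in }I,\\
w''=\sigma m^2w,\quad w'''=(2-\sigma)m^2w' & \text{at }y=\pm\ell .
\end{cases}
\end{equation}

We shall use the maximum principle in the following form.

\begin{lemma}\label{mp}
Let $\gamma>0$ and $\zeta\in H^2(I)$. If $-\zeta''+\gamma\zeta\ge0$ a.e. in $I$ and $\zeta(\pm\ell)>0$, then $\zeta>0$ in $\overline I$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the function $\eta=\zeta-\varepsilon\cosh(\sqrt\gamma\,y)$ satisfies the same assumptions. On a component of $\{\eta<0\}$ it would be concave, negative, and zero at both endpoints, which is impossible. So $\eta\ge0$.
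\end{proof}

\section{Main results}\label{s:main}

Let $\lambda_{\alpha,\beta}:=\inf_{p\in P_{\alpha,\beta}}\lambda_1(p)$. We call $(p,u)$ an \emph{optimal pair} if $p\in P_{\alpha,\beta}$, $\lambda_1(p)=\lambda_{\alpha,\beta}$, and $u$ is a first eigenfunction for the density $p$. The first statement is \cite[Theorem 3.2]{BFFG}.

\begin{theorem}\label{t:exist}
Optimal pairs exist. For each optimal pair $(p,u)$ there is $t>0$ such that the set $S=\{u^2\le t\}$ has measure $\frac{\beta-1}{\beta-\alpha}|\Omega|$ and
$$
p=\alpha\chi_S+\beta\chi_{\Omega\setminus S}\qquad\text{a.e. in }\Omega .
$$
\end{theorem}

Next, let $E_{\alpha,\beta}$ be the set of densities in $P_{\alpha,\beta}$ that depend only on $y$ and are even. For $p_1,p_2\in E_{\alpha,\beta}$, we write $p_1\triangleright p_2$ if there is $z\in(0,\ell)$ such that
$$
p_1\le p_2\ \text{ a.e. in }(0,z)\qquad\text{and}\qquad p_1\ge p_2\ \text{ a.e. in }(z,\ell).
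$$
In words, $p_1$ is obtained from $p_2$ by moving mass towards the free edges. We set
$$
\overline P_{\alpha,\beta}:=\{p\in E_{\alpha,\beta}:\ p\triangleright1\},\qquad
\overline p(y):=\begin{cases}\alpha&\text{if }|y|<\frac{\beta-1}{\beta-\alpha}\,\ell,\\[2pt] \beta&\text{otherwise}.\end{cases}
$$
Clearly $\overline p\triangleright p$ for every $p\in E_{\alpha,\beta}$, and in particular $\overline p\in\overline P_{\alpha,\beta}$. The main result is the following.

\begin{theorem}\label{t:min}
Assume that $\beta\le1/\mu_{1,1}$.
\begin{itemize}
\item[$(i)$] If $p_1,p_2\in\overline P_{\alpha,\beta}$ and $p_1\triangleright p_2$, then $\lambda_1(p_1)\le\lambda_1(p_2)$, with equality only if $p_1=p_2$ a.e.
\item[$(ii)$] The density $\overline p$ is the unique minimizer of $\lambda_1$ in $E_{\alpha,\beta}$. In particular,
$$
\min_{p\in\overline P_{\alpha,\beta}}\lambda_1(p)=\lambda_1(\overline p).
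$$
\end{itemize}
\end{theorem}

This is a consequence of the shape of the first eigenfunction.

\begin{theorem}\label{t:sign}
If $p\in P_{\alpha,\beta}$ depends only on $y$, then $\lambda_1(p)$ is simple and has an eigenfunction $\varphi_p(y)\sin x$ with $\varphi_p>0$ in $\overline I$. If moreover $p\in\overline P_{\alpha,\beta}$ and $\beta\le1/\mu_{1,1}$, then $\varphi_p$ is even and $\varphi_p''>0$ in $\overline I$, so that $\varphi_p$ is strictly increasing in $(0,\ell)$.
\end{theorem}

In turn, Theorem \ref{t:sign} relies on the positivity of the response to loads with a single Fourier mode.

\begin{theorem}\label{t:ppp}
Let $m\ge1$ be an integer and let $f\in L^2(I)$. The solution $u\in H^2_*(\Omega)$ of
$$
(u,U)_*=\int_\Omega f(y)\sin(mx)\,U\,dx\,dy\qquad\forall U\in H^2_*(\Omega)
$$
has the form $u=w(y)\sin(mx)$ with $w\in H^2(I)$. If $f\ge0$ and $f\not\equiv0$, then $w>0$ in $\overline I$.
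\end{theorem}

\begin{remark}
Theorems \ref{t:min}, \ref{t:sign} and \ref{t:ppp} contain Theorems 3.5, 3.7 and 3.8 of \cite{BFFG}, respectively. The first two of those assume $\beta<\min\{1/\mu_{1,1},16(1-\sigma^2)\}$ and concern the piecewise continuous elements of $\overline P_{\alpha,\beta}$. The first assertion of Theorem \ref{t:sign}, which holds for all $\beta$, can also be deduced from \cite{BF1,BF2}.
\end{remark}

Numerical experiments in \cite{BFFG} suggest that the bound on $\beta$ is not needed. A few more lines confirm this for narrow plates.

\begin{proposition}\label{p:narrow}
If $\sinh(\ell)\sinh(2\ell)\le\sigma/(1-\sigma)$, then the conclusions of Theorems \ref{t:min} and \ref{t:sign} hold for every $\beta>1$.
\end{proposition}

For $\sigma=0.2$ this covers all $\ell\le1/3$, and so includes the value $\ell=\pi/150$ used in those experiments. We make no claim about wide plates with $\beta>1/\mu_{1,1}$.

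\section{A positivity preserving property}\label{s:ppp}

\begin{theorem}\label{t:ode}
Let $m\ge1$, let $f\in L^2(I)$ satisfy $f\ge0$ and $f\not\equiv0$, and let $w$ solve \eqref{weak}. Then
$$
w>0\qquad\text{and}\qquad w''<m^2w\qquad\text{in }\overline I .
$$
\end{theorem}

\begin{proof}
Put $v:=m^2w-w''$ and $h:=v+\kappa m^2w=(2-\sigma)m^2w-w''$. By \eqref{ode},
$$
-w''+m^2w=v,\qquad -v''+m^2v=f,\qquad -h''+m^2h=f+\kappa m^2v\qquad\text{in }I,
$$
while the boundary conditions give
$$
v=\kappa m^2w,\qquad h=2v,\qquad h'=0\qquad\text{at }y=\pm\ell .
$$
We multiply the equation for $h$ by $c_\pm(y):=\cosh(m(y\pm\ell))$ and integrate by parts. Since $c_\pm''=m^2c_\pm$ and $c_\pm'(\mp\ell)=0$, we obtain
\begin{equation}\label{key}
2m\sinh(2m\ell)\,v(\pm\ell)=\int_I(f+\kappa m^2v)\,c_\pm\,dy .
\end{equation}

Suppose that $\min_{\overline I}v=-M$ with $M\ge0$. As $\int_Ifc_\pm>0$ and $m\int_Ic_\pm=\sinh(2m\ell)$, identity \eqref{key} yields
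$$
v(\pm\ell)>-\frac\kappa2\,M\ge-M .
$$
Lemma \ref{mp} then applies to $v+M$ and gives $v>-M$ in $\overline I$, against the definition of $M$. Therefore $v>0$ in $\overline I$. In particular $w(\pm\ell)=v(\pm\ell)/(\kappa m^2)>0$, and Lemma \ref{mp} gives $w>0$ in $\overline I$.
\end{proof}

\section{Proof of Theorem \ref{t:exist}}\label{s:exist}

Write $\lambda=\lambda_{\alpha,\beta}$ and note that $\lambda\ge\mu_{1,1}/\beta>0$. Take a minimizing sequence $p_n$ and first eigenfunctions $u_n$ with $\|u_n\|_*=1$. Along a subsequence, $p_n\to p\in P_{\alpha,\beta}$ weakly$^*$ in $L^\infty(\Omega)$, and $u_n\to u$ weakly in $H^2_*(\Omega)$ and strongly in $L^2(\Omega)$. Thus $\|u\|_*\le1$ and $\int_\Omega pu^2=\lim\int_\Omega p_nu_n^2=1/\lambda$. By \eqref{rayleigh}, the pair $(p,u)$ is optimal.

Now let $(p,u)$ be any optimal pair. Choose $t\ge0$ and a measurable set $S$ with
$$
\{u^2<t\}\subseteq S\subseteq\{u^2\le t\},\qquad|S|=\tfrac{\beta-1}{\beta-\alpha}|\Omega| .
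$$
Then $q:=\alpha\chi_S+\beta\chi_{\Omega\setminus S}$ lies in $P_{\alpha,\beta}$, so $\lambda\int_\Omega qu^2\le\|u\|_*^2=\lambda\int_\Omega pu^2$. Hence the nonnegative function $(q-p)(u^2-t)$ has nonpositive integral, and $p=q$ a.e. in $\{u^2\ne t\}$. It remains to see that $t>0$ and $|\{u^2=t\}|=0$.

If $t=0$, then $p=\beta$ a.e. in $\{u\ne0\}$, so $\Delta^2u=\lambda\beta u$ in $\Omega$. As a solution of an elliptic equation with constant coefficients, $u$ is real analytic. Since it vanishes on $S$ and $|S|>0$, we get $u\equiv0$, a contradiction. Thus $t>0$.

By interior regularity, $u\in H^4_{\rm loc}(\Omega)$. The gradient of a Sobolev function vanishes a.e. on each of its level sets \cite[Lemma 7.7]{GT}. Using this four times, we find $\lambda pu=\Delta^2u=0$ a.e. in $\{u=\pm\sqrt t\}$, so this set has measure zero. \qed

\section{Proof of Theorems \ref{t:min}, \ref{t:sign} and \ref{t:ppp}}\label{s:min}

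In this section $p\in P_{\alpha,\beta}$ depends only on $y$. We set
$$
\Lambda_m(p):=\min_{\phi\in H^2(I)\setminus\{0\}}\frac{a_m(\phi,\phi)}{\int_Ip\phi^2}\,.
$$
This is the least eigenvalue of the problem $a_m(\varphi,\phi)=\Lambda\int_Ip\varphi\phi$ for all $\phi\in H^2(I)$, and the minimizers are its eigenfunctions.

\begin{lemma}\label{l:first}
Each $\Lambda_m(p)$ is simple, with an eigenfunction that is positive in $\overline I$. Moreover, $\Lambda_m(p)>\Lambda_1(p)$ for $m\ge2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an eigenfunction for $\Lambda=\Lambda_m(p)$, and let $w_\pm$ solve \eqref{weak} with $f=\Lambda p\max\{\pm\varphi,0\}$, so that $\varphi=w_+-w_-$. If $\varphi$ changed sign, Theorem \ref{t:ode} would give $w_\pm>0$. Then $w:=w_++w_->|\varphi|$ and
$$
a_m(w,w)=\Lambda\int_Ip\,|\varphi|\,w<\Lambda\int_Ip\,w^2,
$$
against the definition of $\Lambda$. So we may assume $\varphi\ge0$, and Theorem \ref{t:ode} with $f=\Lambda p\varphi$ gives $\varphi>0$ and $\varphi''<m^2\varphi$ in $\overline I$. Since no eigenfunction for $\Lambda$ vanishes at $y=0$, the eigenspace has dimension one.

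As $\sigma<1/2$, we have $2\sigma\varphi\varphi''<m^2\varphi^2$. For $m\ge2$ it follows that
$$
a_m(\varphi,\varphi)-a_1(\varphi,\varphi)=(m^2-1)\int_I\big[2\kappa(\varphi')^2+(m^2+1)\varphi^2-2\sigma\varphi\varphi''\big]\,dy>0,
$$
whence $\Lambda_m(p)>\Lambda_1(p)$.
\end{proof}

Let $\varphi_p$ be the eigenfunction for $\Lambda_1(p)$ with $\varphi_p(0)=1$. If $p$ is even, then so is $\varphi_p$, by simplicity.

\begin{lemma}\label{l:plate}
We have $\lambda_1(p)=\Lambda_1(p)$, and the first eigenfunctions of \eqref{plate} are the nonzero multiples of $\varphi_p(y)\sin x$.
\end{lemma}

\begin{proof}
Inserting $\varphi_p(y)\sin x$ in \eqref{rayleigh} gives $\lambda_1(p)\le\Lambda_1(p)$. If $u$ is a first eigenfunction of \eqref{plate}, then \eqref{fourier} yields $a_m(u_m,\phi)=\lambda_1(p)\int_Ipu_m\phi$ for all $\phi\in H^2(I)$. Hence $u_m\not\equiv0$ implies $\Lambda_m(p)\le\lambda_1(p)\le\Lambda_1(p)$. By Lemma \ref{l:first}, this happens only for $m=1$, and $u_1$ is a multiple of $\varphi_p$.
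\end{proof}

\begin{lemma}\label{l:convex}
If $\lambda_1(p)\,p\le1$ a.e., then $\varphi_p''>0$ in $\overline I$.
\end{lemma}

\begin{proof}
By \eqref{ode} with $m=1$, the function $\zeta:=\varphi_p''\in H^2(I)$ satisfies
$$
-\zeta''+2\zeta=\big(1-\lambda_1(p)\,p\big)\varphi_p\ge0,\qquad\zeta(\pm\ell)=\sigma\varphi_p(\pm\ell)>0,
$$
and Lemma \ref{mp} applies.
\end{proof}

\begin{lemma}\label{l:compare}
Let $p_1,p_2\in E_{\alpha,\beta}$ with $p_1\triangleright p_2$. If $\varphi_{p_2}''>0$ in $\overline I$, then $\lambda_1(p_1)\le\lambda_1(p_2)$, with equality only if $p_1=p_2$ a.e.
\end{lemma}

\begin{proof}
The function $\varphi=\varphi_{p_2}$ is positive, even and strictly convex, so $\varphi^2$ is strictly increasing in $(0,\ell)$. Let $z$ be as in the definition of $p_1\triangleright p_2$. Since $\int_0^\ell(p_1-p_2)=0$,
$$
\int_I(p_1-p_2)\varphi^2\,dy=2\int_0^\ell\big(p_1(y)-p_2(y)\big)\big(\varphi^2(y)-\varphi^2(z)\big)\,dy\ge0,
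$$
with equality only if $p_1=p_2$ a.e. The claim follows from Lemma \ref{l:plate} by using $\varphi$ as a test function for $\Lambda_1(p_1)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:sign}.}
Lemmas \ref{l:first} and \ref{l:plate} give the first assertion. Assume that $\beta\le1/\mu_{1,1}$. Then $\mu_{1,1}<1$, so Lemma \ref{l:convex} applies to the constant density $1$. Lemma \ref{l:compare} with $p_2\equiv1$ now gives
\begin{equation}\label{below}
\lambda_1(p)\le\mu_{1,1}\qquad\forall p\in\overline P_{\alpha,\beta}.
\end{equation}
For such $p$ we have $\lambda_1(p)\,p\le\mu_{1,1}\beta\le1$, and $\varphi_p''>0$ by Lemma \ref{l:convex}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:min}.}
Statement $(i)$ follows from Theorem \ref{t:sign} and Lemma \ref{l:compare}. For $(ii)$, let $p\in E_{\alpha,\beta}$ satisfy $\lambda_1(p)\le\lambda_1(\overline p)$. By \eqref{below} applied to $\overline p$, we have $\lambda_1(p)\,p\le\mu_{1,1}\beta\le1$, so $\varphi_p''>0$ by Lemma \ref{l:convex}. Since $\overline p\triangleright p$, Lemma \ref{l:compare} forces $p=\overline p$ a.e. \qed

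\medskip
\noindent\textbf{Proof of Theorem \ref{t:ppp}.}
Let $w$ solve \eqref{weak}. For every $U\in H^2_*(\Omega)$, formula \eqref{fourier} gives
$$
\big(w(y)\sin(mx),U\big)_*=\frac\pi2\int_IfU_m\,dy=\int_\Omega f(y)\sin(mx)\,U\,dx\,dy .
$$
By uniqueness $u=w(y)\sin(mx)$, and Theorem \ref{t:ode} gives the sign of $w$. \qed

\section{Proof of Proposition \ref{p:narrow}}\label{s:narrow}

By Lemmas \ref{l:first}, \ref{l:plate} and \ref{l:compare}, it suffices to prove that $\varphi_p''>0$ in $\overline I$ for every $p\in E_{\alpha,\beta}$. We use the notation of Section \ref{s:ppp} with $m=1$, $w=\varphi_p$ and $f=\lambda_1(p)\,p\,\varphi_p$. The function $f$ is even and positive, and we put $F:=\int_0^\ell f$.

Since $v>0$ and $c_\pm\ge1$, identity \eqref{key} gives $v(\pm\ell)>F/\sinh(2\ell)$. By the assumption on $\ell$,
$$
w''(\pm\ell)=\frac\sigma\kappa\,v(\pm\ell)>F\sinh\ell .
$$
The function $g(y):=\int_0^y\sinh(y-s)f(s)\,ds$ satisfies $g''-g=f$ and $0\le g\le F\sinh\ell$ in $\overline I$. Therefore $\zeta:=w''-g$ is positive at $\pm\ell$, and $-\zeta''+\zeta=v''+f=v>0$. Lemma \ref{mp} yields $w''>g\ge0$ in $\overline I$. \qed

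\end{document}
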